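\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Biharmonic hypersurfaces in anti-de Sitter space]{Proper biharmonic time-like hypersurfaces in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biharmonic hypersurfaces of hyperbolic space are minimal. We prove that the Lorentzian version of this statement is false: the anti-de Sitter space $\Hy^4_1$ contains a homogeneous, properly embedded, time-like hypersurface which is biharmonic and not minimal. It descends to closed proper biharmonic hypersurfaces in complete Lorentzian manifolds of constant curvature $-1$. Next, we classify the proper biharmonic time-like hypersurfaces with constant principal curvatures in $\Hy^{m+1}_1$ for every $m\geq2$: up to congruence, they are the open parts of this example. Finally, we obtain counterexamples of dimension $6$, $12$ and $24$ in pseudo-hyperbolic spaces of higher index.
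\end{abstract}

\maketitle

\section{Introduction}

A smooth map $\varphi:M\to N$ between Riemannian manifolds is \emph{harmonic} when its tension field $\tau(\varphi)=\Tr\nabla d\varphi$ vanishes. It is \emph{biharmonic} when it is a critical point of
\begin{equation}\label{bienergy}
E_2(\varphi)=\frac12\int_M\langle\tau(\varphi),\tau(\varphi)\rangle\,dV
\end{equation}
for compactly supported variations. A submanifold is called biharmonic if its inclusion is a biharmonic map. Minimal submanifolds have this property, and the other biharmonic submanifolds are called \emph{proper}.

Nonpositive curvature of the ambient space is an obstruction to the existence of proper examples. Jiang \cite{Jiang} showed that it excludes closed ones. Chen \cite{Chen} conjectured that there are none in Euclidean space, not even locally, and Caddeo, Montaldo and Oniciuc \cite{CMO} extended the conjecture to ambient spaces of nonpositive curvature. This \emph{generalized Chen conjecture} fails when the curvature is allowed to vary (see \cite{OuTang}). For hypersurfaces in space forms it has recently been proved:

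\begin{theorem}[\cite{FHY,Wang}]\label{Th-Riemannian}
A biharmonic hypersurface of a Riemannian space form of curvature $c\leq0$ is minimal.
\end{theorem}

The functional \eqref{bienergy} also makes sense for indefinite metrics. In that setting the sign of $c$ alone has no meaning for our problem, since reversing the sign of the metric changes $c$ into $-c$ and preserves biharmonicity. The invariant quantity is $\varepsilon c$, where $\varepsilon=\langle\eta,\eta\rangle=\pm1$ and $\eta$ is the unit normal. Thus the pseudo-Riemannian form of the generalized Chen conjecture for hypersurfaces in space forms is the following question.

\medskip
\noindent\textbf{Problem.} \emph{Is a nondegenerate biharmonic hypersurface of a pseudo-Riemannian space form minimal whenever $\varepsilon c\leq0$?}
\medskip

The basic case with $\varepsilon c<0$ is that of time-like hypersurfaces in anti-de Sitter space. The earlier results that we know of point to an affirmative answer. Sasahara's classification \cite{Sasahara} contains no proper biharmonic time-like surface in $\Hy^3_1$. Liu and Du \cite{LiuDu} showed that $\varepsilon c>0$ for every proper biharmonic hypersurface whose shape operator is diagonalizable with at most two distinct eigenvalues. Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} observed that an isoparametric time-like example in $\Hy^{m+1}_1$ would need non-real principal curvatures. They found surfaces of this kind in $\Hy^3_1$ which are polyharmonic of higher order, but none of them is proper biharmonic.

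The aim of this paper is to show that the answer is negative for $\varepsilon c<0$, already in the anti-de Sitter space of dimension four, and to determine all the counterexamples with constant principal curvatures in anti-de Sitter spaces. The flat case $c=0$ is not settled here.

In Section~\ref{Sec-prelim} we fix our notation and recall the biharmonic equation. Section~\ref{Sec-results} contains the statements, and Section~\ref{Sec-proofs} the proofs.

\section{Pseudo-hyperbolic spaces and biharmonicity}\label{Sec-prelim}

We write $\R^n_t$ for $\R^n$ with a scalar product of index $t$. The \emph{pseudo-hyperbolic space}
\[
\Hy^{m+1}_t=\{x\in\R^{m+2}_{t+1}:\langle x,x\rangle=-1\}
\]
is geodesically complete, has index $t$, and has constant curvature $-1$. For $t=1$ it is the \emph{anti-de Sitter space}.

Let $\varphi:M^m\to\Hy^{m+1}_t$ be a nondegenerate hypersurface whose unit normal $\eta$ is space-like, so that $\varepsilon c=-1$. When $t=1$, this means that $M$ is Lorentzian, and we call it \emph{time-like}. The shape operator and the mean curvature are
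\[
AX=-\nabla_X\eta\,,\qquad \alpha=\frac1m\Tr A\,.
\]
The operator $A$ is self-adjoint, but its eigenvalues need not be real. By \emph{principal curvatures} we mean the $m$ complex roots of its characteristic polynomial.

Let $\{e_i\}$ be a local orthonormal frame on $M$, put $\varepsilon_i=\langle e_i,e_i\rangle$, and let $\overline\Delta=-\Tr(\nabla^\varphi)^2$. The Euler--Lagrange equation of \eqref{bienergy} is
\begin{equation}\label{biharmonic}
\overline\Delta\tau(\varphi)-\sum_{i=1}^m\varepsilon_iR\big(\tau(\varphi),d\varphi(e_i)\big)d\varphi(e_i)=0\,,
\end{equation}
where $R$ is the curvature tensor of the ambient space. We have $\tau(\varphi)=m\alpha\eta$. If $\alpha$ is constant, the Codazzi equation gives $\overline\Delta\eta=(\Tr A^2)\eta$, and the left side of \eqref{biharmonic} equals $m\alpha(\Tr A^2+m)\eta$. This yields the following known criterion.

\begin{proposition}[\cite{LiuDu,BMOR}]\label{Prop-criterion}
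A hypersurface of $\Hy^{m+1}_t$ with space-like unit normal and constant mean curvature $\alpha$ is proper biharmonic if and only if
\begin{equation}\label{criterion}
\alpha\neq0\qquad\text{and}\qquad\Tr A^2=-m\,.
\end{equation}
\end{proposition}

We shall use a matrix model of $\Hy^4_1$. Let $J=\operatorname{diag}(1,1,-1)$ and
\[
V=\{X\in\operatorname{Mat}_3(\R):X^{T}J=JX,\ \Tr X=0\}\,,\qquad
\langle X,Y\rangle=\frac16\Tr(XY)\,.
\]
The elements of $V$ are the traceless self-adjoint operators of the Minkowski space $(\R^3,J)$. The space $V$ has dimension $5$ and index $2$, so we identify
\[
\Hy^4_1=\{X\in V:\Tr X^2=-6\}\,.
\]
The identity component $G=SO_0(2,1)$ of the isometry group of $J$ acts isometrically on $\Hy^4_1$ by conjugation.

\section{Statement of the results}\label{Sec-results}

Our first result answers the Problem for $\varepsilon c<0$.

\begin{theorem}\label{Th-example}
For $s\in\R$, let
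\[
M_s=\{X\in\Hy^4_1:\det X=2\sinh3s\}\,.
\]
Then $M_s$ is a properly embedded time-like hypersurface on which $G$ acts simply transitively. For a suitable unit normal, its principal curvatures are
\begin{equation}\label{curvatures}
\tanh s\,,\qquad\tanh\Big(s+\frac{i\pi}3\Big)\,,\qquad\tanh\Big(s-\frac{i\pi}3\Big)\,.
\end{equation}
Moreover, $M_s$ is proper biharmonic if and only if $\sinh^23s=1/2$. In particular,
\[
\Sigma=\{X\in V:\Tr X^2=-6,\ \det X=\sqrt2\,\}
\]
is a proper biharmonic time-like hypersurface of $\Hy^4_1$, with mean curvature $1/\sqrt3$.
\end{theorem}

Jiang's theorem on closed submanifolds fails in the same way:

\begin{corollary}\label{Cor-closed}
Let $S$ be a closed oriented hyperbolic surface. Then the unit tangent bundle of $S$ embeds as a proper biharmonic time-like hypersurface in a geodesically complete Lorentzian $4$-manifold of constant curvature $-1$.
\end{corollary}

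Next, we show that $\Sigma$ is exceptional.

\begin{theorem}\label{Th-classification}
Assume that $m\geq2$. Let $M^m$ be a connected time-like hypersurface of $\Hy^{m+1}_1$ with constant principal curvatures. Then $M^m$ is proper biharmonic if and only if $m=3$ and an isometry of $\Hy^4_1$ takes its image onto an open part of $\Sigma$.
\end{theorem}

The statement is local, and it makes no assumption on the Jordan form of $A$ or on the number of distinct principal curvatures.

In higher index there are further examples. Let $\F$ be one of the four real normed division algebras, and let $d\in\{1,2,4,8\}$ be its dimension. We identify $\R^{3d+2}_{2d}$ with $\R^2\oplus\F^3$, with coordinates $(u,v,x,y,z)$ and quadratic form $u^2+v^2-|x|^2-|y|^2+|z|^2$. We define
\begin{equation}\label{cubic}
\begin{split}
F={}&u^3-3uv^2-\frac32\,u\big(|x|^2+|y|^2+2|z|^2\big)\\
&-\frac{3\sqrt3}2\,v\big(|x|^2-|y|^2\big)-3\sqrt3\,\re\big((xy)z\big)\,.
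\end{split}
\end{equation}

\begin{theorem}\label{Th-higher}
For $d=1,2,4,8$, the set $\{F=1/\sqrt2\}\cap\Hy^{3d+1}_{2d-1}$ is a nonempty proper biharmonic hypersurface of $\Hy^{3d+1}_{2d-1}$ with space-like unit normal.
\end{theorem}

\begin{remark}
The isoparametric families used here are indefinite real forms of Cartan's cubic families \cite{Cartan2}. Such real forms go back to Hahn \cite{Hahn1,Hahn2}, and Lorentzian isoparametric hypersurfaces of $\Hy^{m+1}_1$ were studied by Xiao \cite{Xiao}. Quotients of the kind used in Corollary~\ref{Cor-closed} belong to the theory of proper actions developed by Kulkarni \cite{Kulkarni}. We do not claim these objects as new. Our contribution is the existence of proper biharmonic members in these families, together with Theorem~\ref{Th-classification}. Its proof relies on Cartan's identity \cite{Cartan1,Hahn1}, but not on any classification of isoparametric hypersurfaces.
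\end{remark}

\begin{remark}
We do not know whether $\Hy^{m+1}_1$ contains proper biharmonic time-like hypersurfaces with non-constant principal curvatures.
\end{remark}

\section{Proofs}\label{Sec-proofs}

We begin with the computation behind all the examples. We denote by $\nabla F$ and $\Box F$ the gradient and the trace of the Hessian of a function $F$ on $\R^{m+2}_{t+1}$. The symbols $\grad$ and $\diver$ refer to $\Hy^{m+1}_t$.

\begin{lemma}\label{Lemma-levels}
Let $F$ be a homogeneous polynomial of degree $\ell\geq1$ on $\R^{m+2}_{t+1}$, with $t\geq1$. Assume that $\Box F=0$ and that $\langle\nabla F,\nabla F\rangle=\ell^2$ along $\Hy^{m+1}_t$. Define a function $s$ on $\Hy^{m+1}_t$ by $F=\sinh\ell s$. Then $s$ takes every real value, and $\eta=-\grad s$ is a space-like unit normal to its level sets. For this normal,
\begin{equation}\label{traces}
\alpha=\tanh\ell s\,,\qquad\Tr A^2=m\,(\ell\alpha^2-\ell+1)\,.
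\end{equation}
Consequently, a level set is proper biharmonic if and only if $0<\alpha^2=(\ell-2)/\ell$.
\end{lemma}

\begin{proof}
Where $\langle x,x\rangle=-\rho^2<0$, the flat metric is $-d\rho^2+\rho^2g_{\Hy}$. By homogeneity, the two assumptions become
\[
\langle\grad F,\grad F\rangle=\ell^2(1+F^2)\,,\qquad
\diver\grad F=\ell(\ell+m)F
\]
on $\Hy^{m+1}_t$. Substituting $F=\sinh\ell s$ and writing $\xi=\grad s$, we obtain
\[
\langle\xi,\xi\rangle=1\,,\qquad\diver\xi=m\tanh\ell s\,.
\]
The integral curves of $\xi$ are therefore unit speed geodesics. Since $\Hy^{m+1}_t$ is complete, $s$ is onto.

The shape operator of a level set is the restriction of $\nabla\xi$, and $\nabla_\xi\xi=0$. Hence $\Tr A=\diver\xi$, which is the first formula in \eqref{traces}. The trace of the Riccati equation along $\xi$ is
\[
\xi(\diver\xi)+\Tr A^2+\operatorname{Ric}(\xi,\xi)=0\,.
\]
Here $\operatorname{Ric}(\xi,\xi)=-m$ and $\xi(\diver\xi)=m\ell(1-\alpha^2)$, so the second formula follows. The last assertion is Proposition~\ref{Prop-criterion}.
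\end{proof}

We note that $\ell=2$ gives no proper biharmonic level set. For $\ell=3$ the condition is $\tanh^23s=1/3$, that is, $F^2=1/2$.

\begin{proof}[Proof of Theorem~\ref{Th-example}]
\emph{Step 1: biharmonicity.} Let $F(X)=\frac12\det X=\frac16\Tr X^3$ on $V$. Then
\[
\nabla F=3X^2-(\Tr X^2)I\,.
\]
A traceless $3\times3$ matrix satisfies $2\Tr X^4=(\Tr X^2)^2$. Therefore
\[
\langle\nabla F,\nabla F\rangle=\frac14(\Tr X^2)^2=9\langle X,X\rangle^2\,.
\]
The function $\Box F$ is a $G$-invariant linear form, so it equals $\langle B,\cdot\rangle$ for some $B\in V$ which commutes with $G$. Such a matrix is scalar and traceless, hence $\Box F=0$.

Thus Lemma~\ref{Lemma-levels} applies with $\ell=m=3$. The level sets $M_s$ are properly embedded and time-like, and $M_s$ is proper biharmonic exactly when $\sinh^23s=1/2$. We have $\Sigma=M_{s_0}$, where $\sinh3s_0=1/\sqrt2$, and its mean curvature is $\tanh3s_0=1/\sqrt3$.

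\emph{Step 2: the action of $G$.} Put
\[
X_s=\begin{bmatrix}
2\sinh s&0&0\\
0&-\sinh s&\sqrt3\cosh s\\
0&-\sqrt3\cosh s&-\sinh s
\end{bmatrix}.
\]
Then $X_s\in M_s$. We claim that
\begin{equation}\label{diffeo}
G\times\R\longrightarrow\Hy^4_1\,,\qquad(g,s)\longmapsto gX_sg^{-1}
\end{equation}
is a diffeomorphism.

The characteristic polynomial of $X\in\Hy^4_1$ is $\lambda^3+3\lambda-\det X$. It is strictly increasing on $\R$, with positive derivative, so its roots are $-2a$ and $a\pm ib$ with $a$ real and $b>0$. The real invariant plane $\Pi$ of the non-real roots is $J$-orthogonal to the real eigenline, and hence it is nondegenerate. It cannot be definite, so it is Lorentzian.

On $\Pi$ we write $X=aI+bK$, where $K$ is self-adjoint and $K^2=-I$. Choose an orthonormal basis of $\Pi$ whose second vector is time-like and future pointing. In this basis
\[
K=\begin{bmatrix}\beta&\gamma\\-\gamma&-\beta\end{bmatrix},\qquad\gamma^2-\beta^2=1\,.
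\]
For $f=(\sinh\sigma,\cosh\sigma)$ we find $J(Kf,f)=\beta\cosh2\sigma+\gamma\sinh2\sigma$. Since $|\gamma|>|\beta|$, this function of $\sigma$ has exactly one zero, and the zero is simple. So $\Pi$ contains exactly one future pointing unit time-like vector $f_3$ with $J(Kf_3,f_3)=0$.

Set $f_2=Kf_3$, and complete these vectors to a positively oriented orthonormal basis $(f_1,f_2,f_3)$. This basis defines an element $g\in G$. Since $6a^2-2b^2=\Tr X^2=-6$, we have $g^{-1}Xg=X_s$, where $\sinh s=-a$. The pair $(g,s)$ is unique and depends smoothly on $X$. This proves the claim, and so $G$ acts simply transitively on each $M_s$.

\emph{Step 3: the principal curvatures.} The matrix $X_s'=dX_s/ds$ is a unit vector which commutes with $X_s$. Hence it is orthogonal to every tangent vector $[Z,X_s]$, $Z\in\mathfrak{so}(2,1)$, and it equals $\grad s$ at $X_s$. By $G$-invariance,
\[
A\,[Z,X_s]=[Z,X_s']\,.
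\]
The matrices $X_s$ are simultaneously diagonal in a basis of $\C^3$ which is orthonormal for the bilinear extension of $J$. Their eigenvalues are $x_j=2\sinh(s+2\pi ij/3)$, $j=0,1,2$. In this basis the complexified Lie algebra is spanned by the matrices $E_{jk}-E_{kj}$, $j<k$. Taking them as $Z$, we see that the eigenvalues of $A$ are
\[
\frac{x_j'-x_k'}{x_j-x_k}=\tanh\Big(s+\frac{i\pi(j+k)}3\Big)\,,\qquad0\leq j<k\leq2\,.
\]
Since $\tanh$ has period $i\pi$, these are the numbers \eqref{curvatures}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-closed}]
Write $S=\Gamma\backslash\Hy^2$, where $\Gamma$ is a cocompact discrete subgroup of $G$. Under the diffeomorphism \eqref{diffeo}, the group $\Gamma$ acts on $G\times\R$ by left translation in the first factor. This action is free and properly discontinuous. Therefore $\Gamma\backslash\Hy^4_1$ is a geodesically complete Lorentzian manifold of curvature $-1$. It contains the embedded hypersurface $\Gamma\backslash\Sigma\cong\Gamma\backslash G$, which is the unit tangent bundle of $S$. This hypersurface is proper biharmonic because equation \eqref{biharmonic} is local.
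\end{proof}

For the classification we need Cartan's formulas, with complex eigenvalues allowed. We include their short proof. All tensors are extended complex multilinearly, and we put
\[
T(X,Y,Z)=\langle(\nabla_ZA)X,Y\rangle\,.
\]
By the Codazzi equation, $T$ is totally symmetric.

\begin{lemma}\label{Lemma-Cartan}
Let $M^m$ be a hypersurface of $\Hy^{m+1}_t$ with space-like unit normal. Assume that $A$ is diagonalizable over $\C$ with constant eigenvalues. Let $\{e_i\}$ be a local complex frame such that $Ae_i=\lambda_ie_i$ and $\langle e_i,e_j\rangle=\delta_{ij}$. Then the components of $T$ satisfy
\begin{equation}\label{connection}
T_{ijk}=(\lambda_i-\lambda_j)\langle\nabla_{e_k}e_i,e_j\rangle\,.
\end{equation}
If $\lambda_i\neq\lambda_j$, then
\begin{equation}\label{Gauss}
\lambda_i\lambda_j-1=2\sum_{k:\ \lambda_k\neq\lambda_i,\lambda_j}\frac{T_{ijk}^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}\,.
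\end{equation}
Finally, for every $i$,
\begin{equation}\label{Cartan}
\sum_{j:\ \lambda_j\neq\lambda_i}\frac{1-\lambda_i\lambda_j}{\lambda_i-\lambda_j}=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation of $Ae_i=\lambda_ie_i$ gives \eqref{connection}. By symmetry, $T_{ijk}$ vanishes as soon as two of $\lambda_i,\lambda_j,\lambda_k$ coincide. In particular $T(e_i,e_i,\cdot)=0$. Hence, for $\lambda_i\neq\lambda_j$,
\[
(\nabla_{e_j}T)(e_i,e_i,e_j)=-2\,T(\nabla_{e_j}e_i,e_i,e_j)
=-2\sum_{k:\ \lambda_k\neq\lambda_i,\lambda_j}\frac{T_{ijk}^2}{\lambda_i-\lambda_k}\,.
\]
The Ricci identity and the Gauss equation give
\[
(\nabla_{e_j}T)(e_i,e_i,e_j)-(\nabla_{e_i}T)(e_j,e_j,e_i)=(\lambda_i-\lambda_j)(\lambda_i\lambda_j-1)\,.
\]
These two formulas imply \eqref{Gauss}. Now we divide \eqref{Gauss} by $\lambda_i-\lambda_j$ and sum over $j$. The right side becomes a double sum whose general term is antisymmetric in $j$ and $k$. So it vanishes, and \eqref{Cartan} follows.
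\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-classification}]
One implication is contained in Theorem~\ref{Th-example}. Conversely, assume that $M^m$ is proper biharmonic, so that \eqref{criterion} holds.

\emph{Step 1: the form of $A$.} Since $\Tr A^2<0$, the operator $A$ has a non-real eigenvalue $\lambda$. Let $e$ be a corresponding eigenvector. Then $\langle e,\bar e\rangle=0$, because $\lambda\neq\bar\lambda$. We also have $\langle e,e\rangle\neq0$, since a Lorentzian vector space contains no totally null plane.

Hence $\re e$ and $\im e$ span an $A$-invariant Lorentzian plane. Its orthogonal complement is space-like, and $A$ is diagonalizable over $\R$ there. So $\lambda$ and $\bar\lambda$ are simple, the other eigenvalues are real, and Lemma~\ref{Lemma-Cartan} applies.

\emph{Step 2: the location of the eigenvalues.} No eigenvalue $\lambda_i$ equals $\pm1$, for otherwise \eqref{Cartan} would be a nonempty sum of terms all equal to $\pm1$, with the same sign. So the numbers $w_j=(1+\lambda_j)/(1-\lambda_j)$ are well defined and nonzero. For $\lambda_i\neq\lambda_j$ we have
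\[
\frac{1-\lambda_i\lambda_j}{\lambda_i-\lambda_j}=\frac{w_i+w_j}{w_i-w_j}\,,\qquad
\re\frac{w_i+w_j}{w_i-w_j}=\frac{|w_i|^2-|w_j|^2}{|w_i-w_j|^2}\,.
\]
We choose an index for which $|w_i|$ is maximal and take the real part of \eqref{Cartan}. It follows that all the $w_j$ have the same modulus, say $e^{2s}$.

Therefore the eigenvalues are
\[
\tanh s\ \ (p\text{ times})\,,\qquad\coth s\ \ (q\text{ times})\,,\qquad\tanh(s\pm i\theta)\,,
\]
where $p,q\geq0$, $m=p+q+2$ and $0<\theta<\pi/2$. (If $s=0$, then $q=0$.) We take $\lambda=\tanh(s+i\theta)$. Equation \eqref{Cartan} for this eigenvalue reads
\[
\cot2\theta+p\cot\theta-q\tan\theta=0\,.
\]
With $b=\tan\theta$, this is
\begin{equation}\label{b}
b^2=\frac{2p+1}{2q+1}\,.
\end{equation}
Next, put $\mu=\tanh s$. Then
\[
\lambda=\frac{\mu+ib}{1+ib\mu}\,,\qquad0<\im\lambda=\frac{b(1-\mu^2)}{1+b^2\mu^2}\leq b\,.
\]
The real eigenvalues contribute nonnegatively to $\Tr A^2$, and so
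\begin{equation}\label{bound}
m=-\Tr A^2\leq2(\im\lambda)^2-2(\re\lambda)^2\leq2b^2\,.
\end{equation}

\emph{Step 3: the multiplicities.} We claim that $p\leq q+1$. We may assume that $p\geq1$. Let $e_j$ be the eigenvector of $\lambda$, and let $E$ be the real eigenspace of $\mu$ at a fixed point. Any unit vector of $E$ can be taken as $e_i$ in \eqref{Gauss}. By homogeneity we obtain, for all $X\in E$,
\[
(\mu\lambda-1)\langle X,X\rangle=2\sum_{k:\ \lambda_k\neq\mu,\lambda}\frac{T(X,e_j,e_k)^2}{(\mu-\lambda_k)(\lambda-\lambda_k)}\,.
\]
This is an identity between quadratic forms, so it persists on $E\otimes\C$. Since $\mu$ is real and $\lambda$ is not, $\mu\lambda\neq1$, and the left side has rank $p$. The right side is a combination of $q+1$ squares of linear forms. This proves the claim.

Suppose that $q\geq1$. Then \eqref{b}, \eqref{bound} and the claim give
\[
m\leq\frac{2(2q+3)}{2q+1}\leq\frac{10}3\,.
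\]
Thus $p=0$, $q=1$ and $m=3$. But then $2b^2=2/3$, which contradicts \eqref{bound}. Hence $q=0$ and $p\leq1$.

If $p=0$, then $m=2=2b^2$. Equality in \eqref{bound} forces $\re\lambda=0$, so $M$ is minimal, a contradiction. We conclude that $p=1$, $m=3$ and $\theta=\pi/3$.

So $M$ has the same principal curvatures as $M_s$. By Proposition~\ref{Prop-criterion}, $M_s$ is proper biharmonic as well, and Theorem~\ref{Th-example} gives $s=\pm s_0$. Reversing $\eta$ changes the sign of $s$, so we may assume that $s=s_0$.

\emph{Step 4: congruence.} Passing to the universal cover of $M$, we choose a global frame as in Lemma~\ref{Lemma-Cartan} such that
\[
\lambda_1=\lambda\,,\qquad e_2=\bar e_1\,,\qquad\lambda_3=\mu\,,\qquad e_3\ \text{is real}.
\]
Up to permutation of the indices, the only component of $T$ which can be nonzero is $\kappa=T_{123}$, and it is real. Equation \eqref{Gauss} gives
\[
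2\kappa^2=(|\lambda|^2-1)\,|\lambda-\mu|^2\,.
\]
The right side is a positive constant, because $|\lambda|^2=(\mu^2+3)/(1+3\mu^2)>1$. We fix the sign of $e_3$ so that $\kappa>0$. By \eqref{connection}, all the connection coefficients of the frame are now constants determined by $s_0$.

Consider the real orthonormal frame of $V$
\[
\Phi=\big(\varphi,\ \eta,\ \sqrt2\re e_1,\ \sqrt2\im e_1,\ e_3\big)\,,
\]
whose vectors have squared norms $-1,1,1,-1,1$. It is a map into the manifold $\mathcal F$ of all frames with these norms. The orthogonal group $O(V)$ acts simply transitively on $\mathcal F$. By the Gauss and Weingarten formulas,
\[
\Phi^{-1}d\Phi=\omega^1C_1+\omega^2C_2+\omega^3C_3\,,
\]
where the $\omega^a$ are dual to the last three vectors of $\Phi$, and the $C_a$ are linearly independent constant matrices determined by $s_0$. Hence $\Phi$ is tangent to the $O(V)$-invariant distribution
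\[
\mathcal D_\Phi=\Phi\cdot\operatorname{span}(C_1,C_2,C_3)\,.
\]

The same construction applies to $\Sigma$, with the same matrices $C_a$. Let $\Phi_0$ be such a frame at one point of $\Sigma$. The group $G$ acts simply transitively on $\Sigma$ and preserves its unit normal, so the translates of $\Phi_0$ form a frame field of this kind on $\Sigma$. Thus $G\Phi_0$ is a $3$-dimensional integral manifold of $\mathcal D$. It follows that $\mathcal D$ is tangent to the foliation of $\mathcal F$ by the cosets $hG\Phi_0$, $h\in O(V)$.

Since $M$ is connected, the image of $\Phi$ lies in one coset. Looking at the first vector of the frame, we obtain $\varphi(M)\subset h(\Sigma)$. The image is open in $h(\Sigma)$ because $\varphi$ is an immersion and the dimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-higher}]
Cartan \cite{Cartan2} proved that the polynomial
\[
\begin{split}
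F_0={}&u^3-3uv^2+\frac32\,u\big(|x|^2+|y|^2-2|z|^2\big)\\
&+\frac{3\sqrt3}2\,v\big(|x|^2-|y|^2\big)+3\sqrt3\,\re\big((xy)z\big)
\end{split}
\]
on the Euclidean space $\R^2\oplus\F^3$ is harmonic and satisfies
\[
|\nabla F_0|^2=9\big(u^2+v^2+|x|^2+|y|^2+|z|^2\big)^2\,.
\]
These are polynomial identities in the $3d+2$ real coordinates, so they remain valid when the coordinates are complex.

Let $L$ be the linear map which multiplies the $2d$ coordinates of $x$ and $y$ by $\sqrt{-1}$ and fixes the others. It is an isometry from the complexification of $\R^{3d+2}_{2d}$ onto that of Euclidean space, and $F_0\circ L$ is the real polynomial \eqref{cubic}. Hence $\Box F=0$, and $\langle\nabla F,\nabla F\rangle=9$ along $\Hy^{3d+1}_{2d-1}$. The conclusion follows from Lemma~\ref{Lemma-levels} with $\ell=3$ and $m=3d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMOR} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into pseudo-Riemannian space forms. arXiv:2106.07888.

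\bibitem{CMO} R.~Caddeo, S.~Montaldo, C.~Oniciuc. Biharmonic submanifolds of $\mathbb S^3$. \emph{Internat. J. Math.} 12 (2001), 867--876.

\bibitem{Cartan1} \'E.~Cartan. Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante. \emph{Ann. Mat. Pura Appl.} 17 (1938), 177--191.

\bibitem{Cartan2} \'E.~Cartan. Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques. \emph{Math. Z.} 45 (1939), 335--367.

\bibitem{Chen} B.-Y.~Chen. Some open problems and conjectures on submanifolds of finite type. \emph{Soochow J. Math.} 17 (1991), 169--188.

\bibitem{FHY} Y.~Fu, M.-C.~Hong, D.~Yang. Biharmonic hypersurfaces in space forms. arXiv:2610.04165.

\bibitem{Hahn1} J.~Hahn. Isoparametric hypersurfaces in the pseudo-Riemannian space forms. \emph{Math. Z.} 187 (1984), 195--208.

\bibitem{Hahn2} J.~Hahn. Isotropy representations of semisimple symmetric spaces and homogeneous hypersurfaces. \emph{J. Math. Soc. Japan} 40 (1988), 271--288.

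\bibitem{Jiang} G.Y.~Jiang. 2-harmonic maps and their first and second variational formulas. \emph{Chinese Ann. Math. Ser. A} 7 (1986), 389--402.

\bibitem{Kulkarni} R.S.~Kulkarni. Proper actions and pseudo-Riemannian space forms. \emph{Adv. Math.} 40 (1981), 10--51.

\bibitem{LiuDu} J.~Liu, L.~Du. Classification of proper biharmonic hypersurfaces in pseudo-Riemannian space forms. \emph{Differential Geom. Appl.} 41 (2015), 110--122.

\bibitem{OuTang} Y.-L.~Ou, L.~Tang. On the generalized Chen's conjecture on biharmonic submanifolds. \emph{Michigan Math. J.} 61 (2012), 531--542.

\bibitem{Sasahara} T.~Sasahara. Biharmonic submanifolds in nonflat Lorentz 3-space forms. \emph{Bull. Aust. Math. Soc.} 85 (2012), 422--432.

\bibitem{Wang} Z.~Wang. Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms. arXiv:2610.00214.

\bibitem{Xiao} L.~Xiao. Lorentzian isoparametric hypersurfaces in $\Hy^{n+1}_1$. \emph{Pacific J. Math.} 189 (1999), 377--397.

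\end{thebibliography}

\end{document}
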